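\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the spectrum of composition operators of zero hyperbolic step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vp$ be a holomorphic self-map of the unit disk and let $C_\vp f=f\circ\vp$ act on the Hardy space $H^2$. Since the work of Cowen in 1983, the spectrum of $C_\vp$ for parabolic maps of zero hyperbolic step has been known only for special classes of maps. In this paper we determine it for all such maps, with no assumption on valence or boundary behavior. We prove that the spectrum has no holes: it is exactly the union of a closed disk and a sector of logarithmic spirals, whose radius and angles we give explicitly. For univalent maps the radius is a rate of growth of the hyperbolic distance in the Koenigs domain. We compute it for comb domains and deduce that every set of this form occurs.
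\end{abstract}

\maketitle

\section{Introduction}\label{int}

One of the oldest problems about composition operators is to read the spectrum from the geometry of the symbol (see e.g.\ \cite{Bou}, \cite{Cow}, \cite[Ch.\ 7]{CM}, \cite{GM} and \cite{Kam}). Here we solve it for symbols of zero hyperbolic step. The Hardy space $H^2$ consists of the holomorphic functions on the unit disk $\D$ with square summable Taylor coefficients. Every holomorphic map $\vp:\D\to\D$ induces a bounded operator $C_\vp f=f\circ\vp$ on $H^2$, whose spectrum we denote by $\sigma(C_\vp)$. Let $\vp_n$ be the $n$-th iterate of $\vp$, let $d$ be the hyperbolic distance, and set
\[s(z)=d(z,\vp(z)).\]
By the Schwarz--Pick lemma, $s\circ\vp\le s$. We say that $\vp$ has \emph{zero step} if it has no fixed point in $\D$ and $s(\vp_n(z))\to0$ for some, and hence every, $z$. Such a map is parabolic, and this is the plane translation case of \cite{CM}. If we pass to the upper half-plane $\Hh$ and send the Denjoy--Wolff point to $\infty$, then
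\[\vp(z)=z+\psi(z),\qquad \im\psi>0.\]

For maps with an interior fixed point, Kamowitz \cite{Kam}, and Cowen and MacCluer \cite{CM94}, found the spectrum under assumptions of analyticity across the circle and of univalence, respectively. For hyperbolic maps Cowen \cite{Cow} proved that it is invariant under rotations. This symmetry is lost for maps of zero step. Cowen \cite{Cow} showed that a constant $\psi$ gives a single logarithmic spiral together with $0$, and he conjectured that in general the spectrum is a region between two spirals. Bourdon extended the first result to essentially linear fractional maps \cite{Bou12}. Later he computed the spectrum for the class $\mathcal S(2)$, whose members have second order boundary data at finitely many points of contact with the circle \cite{Bou}. He found that a disk may be attached to the spiral, which disproved the conjecture. G\"ul \cite{Gul} studied the essential spectrum when $\psi$ is bounded and $\inf\im\psi>0$, and computed it under a quasicontinuity assumption. For eigenvalues in the setting of semigroups see \cite{KTZ}. We know of no published description of $\sigma(C_\vp)$ for a general map of zero step.

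Parts of our argument resemble the method of Karafyllia \cite{Kar2} for the Hardy number of comb domains. There, an exponent attached to Hardy spaces is expressed as a rate of growth of the hyperbolic distance (see also \cite{Kar1}). The distance is then estimated link by link by the quasi-hyperbolic metric, and crossing a gap costs only the logarithm of its size. Here we consider a rate of growth along the orbits of $\vp$. Let
\[G(z)=1-|z|^2,\qquad N_n(w)=\sum_{\vp_n(z)=w}G(z),\]
where multiplicities are counted. Note that $G(z)$ is comparable to $e^{-d(0,z)}$. We define
\[M_n(\delta)=\sup_{s(w)\ge\delta}\frac{N_n(w)}{G(w)},\qquad \rho=\sup_{\delta>0}\,\lim_{n\to\infty}M_n(\delta)^{1/(2n)}.\]
The limit exists because $M_{n+m}(\delta)\le M_n(\delta)M_m(\delta)$. We also define, with $\arg\psi\in(0,\pi)$,
\[\theta_1=\liminf_{s(z)\to0}\arg\psi(z),\qquad \theta_2=\limsup_{s(z)\to0}\arg\psi(z),\]
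and
\[\mathcal S(\theta_1,\theta_2)=\{\exp(ite^{i\theta}):t\ge0,\ \theta_1\le\theta\le\theta_2\}.\]
Thus $\rho$ describes the orbits whose step stays large, and $\theta_1,\theta_2$ describe the region where the step is small. Our main result gives a necessary and sufficient condition for a number to lie in the spectrum.

\begin{theorem}\label{main}
Let $\vp$ be a holomorphic self-map of $\D$ of zero step. Then
\[\sigma(C_\vp)=\{\lambda:|\lambda|\le\rho\}\cup\mathcal S(\theta_1,\theta_2).\]
Moreover, $0\le\rho\le1$, and if $\rho<1$ then $0<\theta_1\le\theta_2<\pi$.
\end{theorem}

Most of the proof is needed to show that the \emph{interior} points of this set belong to the spectrum. Approximate eigenvectors locate the boundary of a spectrum, but in general they do not decide whether a region enclosed by it is filled. For a parabolic automorphism, for instance, the spectrum is the unit circle. Theorem \ref{main} excludes such holes for all maps of zero step.

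\begin{corollary}\label{holes}
If $\vp$ has zero step, then both $\sigma(C_\vp)$ and its complement are connected.
\end{corollary}

Next, we obtain the spectrum for the whole class considered by G\"ul.

\begin{corollary}\label{quasi}
If $\psi$ is bounded and $\inf\im\psi>0$, then $\sigma(C_\vp)=\{0\}\cup\mathcal S(\theta_1,\theta_2)$, where $\theta_1$ and $\theta_2$ are the lower and upper limits of $\arg\psi(z)$ as $\im z\to\infty$.
\end{corollary}

If $\vp$ is univalent, there is a conformal map $h$ of $\D$ onto a domain $\Omega$, the Koenigs domain, such that $h\circ\vp=h+1$. In this case $\rho$ is given by a formula of the same kind as the one for the Hardy number in \cite{Kar1}.

\begin{corollary}\label{univ}
If $\vp$ is univalent and has zero step, and $w_0\in\Omega$, then
\[\log\frac1\rho=\inf_{\delta>0}\,\lim_{n\to\infty}\frac1{2n}\inf_w\big(d_\Omega(w_0,w)-d_\Omega(w_0,w+n)\big),\]
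where $w$ ranges over the points of $\Omega$ with $d_\Omega(w+n,w+n+1)\ge\delta$.
\end{corollary}

Finally, we show that Theorem \ref{main} places the only restriction on the spectrum. Let $0<\vartheta_1\le\vartheta_2<\pi$ and write the sector $\Sigma=\{-\vartheta_1<\arg w<\pi-\vartheta_2\}$ as $\{x+iy:x>\Psi_0(y)\}$. Let $0=y_0<y_1<\cdots$ have bounded gaps $a_k=y_k-y_{k-1}$, and let $\ell_k\in(0,\infty]$. Consider the comb domain
\begin{equation}\label{comb}
\Omega=\Sigma\cup\bigcup_{k\ge1}\{x+iy:y_{k-1}<y<y_k,\ x>\Psi_0(y)-\ell_k\}.
\end{equation}

\begin{theorem}\label{combs}
Let $h$ map $\D$ conformally onto the domain \eqref{comb} and let $\vp=h^{-1}(h+1)$. If $a=\inf_{L>0}\sup\{a_k:\ell_k\ge L\}$, with $\sup\emptyset=0$, then
\[\sigma(C_\vp)=\{\lambda:|\lambda|\le e^{-\pi/(2a)}\}\cup\mathcal S(\vartheta_1,\vartheta_2).\]
\end{theorem}

\begin{remark}
Every radius in $[0,1)$ therefore occurs with every pair of angles. The value $\rho=1$ occurs for $\vp(z)=z-1/z$, where $\theta_1=0$. An arbitrarily sparse sequence of long channels is enough to create the disk, much as a sparse sequence of wide gaps makes the Hardy number finite in \cite{Kar2}.
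\end{remark}

\begin{remark}
A logarithmic estimate like that of \cite{Kar2} enters in Lemma \ref{weight}, on which both inclusions for the spirals rest. Filling the disk requires other tools. Treating $C_\vp$ as a weighted shift along orbits and testing it with Blaschke products goes back to \cite{Kam}, \cite{Cow} and \cite{CM94}. We also borrow the passage to limit operators, the exponential weights of Combes and Thomas, and the Abel--Plana summation formula. We do not determine the essential spectrum.
\end{remark}

Section \ref{pre} collects the preliminaries. In Section \ref{disk} we prove that the disk lies in the spectrum, and in Section \ref{condition} we complete the proof of Theorem \ref{main}. The other results are derived from it in Section \ref{proofs}.

\section{Preliminary results}\label{pre}

Throughout, $\vp$ has zero step. We move between $\D$ and $\Hh$ without changing the names of $\vp$, $s$ and $G$. The letters $C,c$ denote positive constants which may change from line to line.

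\subsection{Hyperbolic and quasi-hyperbolic distance}

The hyperbolic density is $2/(1-|z|^2)$ in $\D$ and $1/\im z$ in $\Hh$. We write $B(z,R)$ for hyperbolic disks and $dA_h$ for hyperbolic area. Since $G(z)=\cosh^{-2}(d(0,z)/2)$,
\begin{equation}\label{G}
e^{-d(0,z)}\le G(z)\le4e^{-d(0,z)},\qquad G(z)\le e^{d(z,w)}G(w).
\end{equation}
In a simply connected domain $\Omega\ne\C$, the hyperbolic density is within a factor $2$ of the quasi-hyperbolic density $1/\dist(w,\partial\Omega)$; see \cite{BM}.

\subsection{Norms and counting functions}

For a measurable function $p\ge0$ let $\|p\|^2=\int p^2G\,dA_h$. The hyperbolic lengths of the forms $v=F\,dz$ and $\eta=F\,d\bar z\wedge dz$ are $|v|=|F|G/2$ and $|\eta|=|F|(G/2)^2$. The norm of a form is the norm of its length. In particular, $\|F\,dz\|^2=\int|F|^2G\,dA$. Let $X$ be the space of holomorphic $1$-forms of finite norm. For a holomorphic function $f$ we write $\|f\|=\|df\|$. By Parseval's formula,
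\begin{equation}\label{LP}
\tfrac\pi2\|f-f(0)\|_{H^2}^2\le\|f\|^2\le\pi\|f-f(0)\|_{H^2}^2.
\end{equation}
So $X$ is $H^2$ modulo constants. Let $T$ denote pull-back by $\vp$. A number $\lambda\ne1$ lies outside $\sigma(C_\vp)$ if and only if $\lambda-T$ is invertible on $X$.

Let $D\vp\le1$ be the hyperbolic derivative of $\vp$ and let $Pp=(p\circ\vp)D\vp$. Then $|Tv|=P|v|$ and $|T\eta|\le P|\eta|$. A change of variables gives
\begin{equation}\label{change}
\|P^np\|^2=\int p^2N_n\,dA_h,\qquad N_{n+m}(w)=\sum_{\vp_m(z)=w}N_n(z).
\end{equation}

We use two facts from \cite{Sha}. The function $\sum_{\vp_n(z)=w}\log(1/|z|)$ has the sub-mean value property on disks not containing $\vp_n(0)$. Also, if $g_\D$ is the Green function, then $\sum_{\vp_n(z)=w}g_\D(b,z)\le g_\D(\vp_n(b),w)$, which is Littlewood's inequality. Note that $G(z)\le2\log(1/|z|)$, and that $\log(1/|z|)\le G(z)$ for $|z|\ge1/2$. Applying Littlewood's inequality at two points $b$ with different images, we obtain constants $A_n$ such that
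\begin{equation}\label{An}
N_n\le A_nG,\qquad\text{and hence}\qquad G\le A_n\,G\circ\vp_n.
\end{equation}

Since $\vp$ has zero step, $d(0,\vp_n(0))=o(n)$. The standard bound $\|C_{\vp_n}\|^2\le e^{d(0,\vp_n(0))}$ shows that $\sigma(C_\vp)\subset\overline\D$. If $s(w)\ge\delta$ and $n$ is large, then $d(w,\vp_n(0))\ge\delta/4$. So $N_n(w)\le2g_\D(\vp_n(0),w)\le C_\delta G(w)/G(\vp_n(0))$, and $\rho\le1$.

\subsection{The Koenigs function}

In $\Hh$ we have $\sinh(d(z,w)/2)=|z-w|/(2\sqrt{\im z\im w})$. Thus the Schwarz--Pick lemma for $\psi$ reads
\begin{equation}\label{SP}
|\psi(z)-\psi(w)|^2\le|z-w|^2\,\frac{\im\psi(z)}{\im z}\,\frac{\im\psi(w)}{\im w}.
\end{equation}
In particular, $|\psi'|\le\im\psi/\im z$, and $|\psi|/\im z$ changes by a factor of at most $e^{2R}$ over a hyperbolic distance $R$. Also, $s(z)\sim|\psi(z)|/\im z$ when either side tends to $0$. So, for each $R$, we have $s\le C_Rs(z)$ on $B(z,R)$ once $s(z)$ is small. The open sets
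\[U_\delta=\{z:s(z)<\delta\}\]
satisfy $\vp(U_\delta)\subset U_\delta$, and every orbit enters each of them.

\begin{lemma}\label{koenigs}
There are $\delta_0\in(0,1/2)$ and a holomorphic function $h$ on $\Hh$ which is injective on $U_{\delta_0}$ and satisfies $h\circ\vp=h+1$. For any such $h$, we have $h'(z)\psi(z)\to1$ as $s(z)\to0$. If $\delta\le\delta_0$ and $B(z,1)\subset U_\delta$, then $V_\delta=h(U_\delta)$ contains the disk with center $h(z)$ and radius $c\,|h'(z)|\im z$.
\end{lemma}

\begin{proof}
By a theorem of Baker and Pommerenke \cite{BP}, the maps $(\vp_n-\vp_n(i))/(\vp_{n+1}(i)-\vp_n(i))$ converge locally uniformly to a function $h$ with $h\circ\vp=h+1$. If $z,w\in U_\delta$ and $\vp(z)=\vp(w)$, then $w\in B(z,2\delta)$. For small $\delta$ we have $|\psi'|<1$ on this convex set, so $z=w$. Hence all $\vp_n$ are injective on $U_\delta$, and so is $h$ by Hurwitz's theorem. Koebe's distortion theorem on $B(z,1)$ gives $1=h(\vp(z))-h(z)=h'(z)\psi(z)(1+O(s(z)))$. The last assertion is Koebe's one-quarter theorem.
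\end{proof}

After decreasing $\delta_0$, we may assume that $1/2\le s(z)|h'(z)|\im z\le2$ on $U_{\delta_0}$. We write $h^{-1}$ for the inverse of the restriction of $h$ to $U_{\delta_0}$.

\begin{lemma}\label{sep}
For every $\delta>0$ and $k\ge1$, $\inf\{d(z,\vp_k(z)):s(z)\ge\delta\}>0$.
\end{lemma}

\begin{proof}
Let $z$ run through a sequence with $d(z,\vp_k(z))\to0$, and put $z_j=\vp_j(z)$. Since $\im z_j$ increases with $j$, we have $\im\psi(z_j)/\im z_j\to0$ for $j<k$. By \eqref{SP}, $\psi(z_{j+1})=(1+o(1))\psi(z_j)$ for $j+1<k$. Hence $z_k-z=(k+o(1))\psi(z)$, and $s(z)\to0$.
\end{proof}

\subsection{Three further tools}

The first is the lemma of Pliss \cite{Pl}.

\begin{lemma}\label{pliss}
Given $c_1<c_2\le A$, there is $c>0$ with the following property. If $x_0,\dots,x_{n-1}\le A$ have mean at least $c_2$, then at least $cn$ indices $j$ satisfy $x_j+\dots+x_{j+m-1}\ge c_1m$ for all $1\le m\le n-j$.
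\end{lemma}

The second is H\"ormander's theorem \cite{Hor} for the weight $-\log G$.

\begin{lemma}\label{hor}
For every smooth form $\eta=F\,d\bar z\wedge dz$ of finite norm there is a smooth form $u=F_1\,dz$ with $\bar\partial u=\eta$ and $\|u\|\le2\|\eta\|$.
\end{lemma}

\begin{lemma}\label{auto}
Let $\Phi$ be a holomorphic self-map of a disk or half-plane $D$. Suppose that for every $b\notin\overline D$ there is a holomorphic function $H_b$ on $D$ with $H_b(\Phi(z))=1/(z-b)$. Then $\Phi$ is an automorphism.
\end{lemma}

\begin{proof}
Fix $b_0$. The meromorphic function $\Psi=b_0+1/H_{b_0}$ satisfies $\Psi\circ\Phi=\mathrm{id}$. By the identity theorem, $(\Psi-b)H_b=1$ for every $b\notin\overline D$. So $\Psi$ omits these values and, being open, maps $D$ into $D$. Then $\Phi\circ\Psi=\mathrm{id}$ on $\Phi(D)$, and hence on $D$.
\end{proof}

\section{A necessary condition}\label{disk}

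In this section we prove the following.

\begin{proposition}\label{fill}
If $0<|\lambda|<1$ and $\lambda\notin\sigma(C_\vp)$, then $\rho\le|\lambda|$.
\end{proposition}

We first treat orbits whose points are far apart, then single orbits, and finally the sums $N_n$. Fix such a $\lambda$. Let $M$ be the norm of $(\lambda-T)^{-1}$ on $X$ and define $\kappa>0$ by $M(e^\kappa-1)=1/2$. Fix also $\lambda_1\notin\sigma(C_\vp)$ with
\[|\lambda|<|\lambda_1|<\min\{1,|\lambda|e^{\kappa/2}\}.\]
To avoid passing to subsequences, in Lemmas \ref{dich}--\ref{single} we take limits of sequences of points, and of the objects attached to them, along a fixed nonprincipal ultrafilter. The words ``for large $n$'' refer to this ultrafilter.

We call a sequence $(z_n)$ in $\D$ \emph{free} if $d(\vp_j(z_n),\vp_k(z_n))\to\infty$ whenever $0\le j<k$. Then $|\vp_j(z_n)|\to1$ for each $j$. If $\vp_m(w_n)$ stays at a bounded distance from $z_n$ for some $m\ge0$, then $(w_n)$ is also free.

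Let $(z_n)$ be free and write $z_n=(1-\eps_n)\zeta_n$ with $|\zeta_n|=1$. The \emph{chart} at $z_n$ is $\tau_n(z)=(1-\bar\zeta_nz)/\eps_n$. It sends $z_n$ to $1$, the disks $\tau_n(\D)$ exhaust the right half-plane $\Pi$, and
\[G(\tau_n^{-1}(u))=\eps_n(2\re u-\eps_n|u|^2).\]
We norm $H^2(\Pi)$ by $\|F\|^2=\int_\Pi|F'|^2\,2\re u\,dA$, which is a constant multiple of the usual squared norm. For $F\in H^2(\Pi)$ we put
\[f_n=\eps_n^{-1/2}F\circ\tau_n,\qquad\|F\|_j=\lim\|T^jf_n\|.\]
Then $\|f_n\|\le\|F\|=\|F\|_0$. By \eqref{An}, the functions $\eps_n^{-1}N_j\circ\tau_n^{-1}$ are bounded by $2A_j\re u$. If $\omega_j$ is their weak limit, then \eqref{change} gives
\begin{equation}\label{omega}
\|F\|_j^2=\int_\Pi|F'|^2\omega_j\,dA.
\end{equation}
Since $F(u)=o((\re u)^{-1/2})$ as $\re u\to\infty$, we have $f_n(\vp_j(0))\to0$. So, by \eqref{LP} and with absolute constants,
\begin{equation}\label{lattice}
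\|F\|_j\asymp\lim\|f_n\circ\vp_j\|_{H^2}.
\end{equation}

For a compact set $E\subset\Pi$ let $E_{j,n}=\vp_j^{-1}(\tau_n^{-1}(E))$. By freeness, $E_{j,n}\cap E_{k,n}=\emptyset$ for $j\ne k$ and large $n$. The part of $\|T^jf_n\|^2$ coming from outside $E_{j,n}$ is at most $2A_j\int_{\Pi\setminus E}|F'|^2\re u\,dA$, which is small if $E$ is large. Therefore,
\begin{equation}\label{orth}
\langle T^jf_n,T^kf_n\rangle\to0\quad\text{and}\quad\int_{E_{k,n}}|(T^jf_n)'|^2G\,dA\to0\qquad(j\ne k).
\end{equation}
We set $F_0(u)=1/(u+1)$.

\begin{lemma}\label{dich}
Let $\mathcal M$ be the space of all $F\in H^2(\Pi)$ with $|\lambda|^{-j}\|F\|_j=O(e^{\kappa j/2})$. Every $F\in\mathcal M$ satisfies
\begin{equation}\label{decay}
\|F\|_j\le2M(|\lambda|e^{-\kappa})^j\|F\|\qquad(j\ge0).
\end{equation}
Moreover, either $\mathcal M=H^2(\Pi)$ or $\mathcal M=\{0\}$.
\end{lemma}

\begin{proof}
Put $a_j=|\lambda|^{-j}\|F\|_j$. For a finitely supported real sequence $(c_j)_{j\ge0}$, with $c_{-1}=0$, we have
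\[(\lambda-T)\sum c_j\lambda^{-j}T^jf_n=\lambda\sum(c_j-c_{j-1})\lambda^{-j}T^jf_n.\]
By \eqref{orth}, it follows that $\sum c_j^2a_j^2\le M^2\sum(c_j-c_{j-1})^2a_j^2$. If $F\in\mathcal M$, this extends by truncation to $c_j=e^{\kappa(m-|j-m|)}$. Here $c_0=1$ and $M|c_j-c_{j-1}|\le c_j/2$ for $j\ge1$. Hence $\frac34\sum c_j^2a_j^2\le M^2a_0^2$, and the term $j=m$ gives \eqref{decay}.

By \eqref{decay}, $\mathcal M$ is closed. By \eqref{lattice}, it is invariant under multiplication by bounded holomorphic functions. Suppose that $\mathcal M\ne\{0\}$. The Beurling--Lax theorem \cite{Lax} gives $\mathcal M=\Theta H^2(\Pi)$ with $\Theta$ inner. Let $F=\Theta F_0$.

Suppose that $\Theta(b)=0$ and put $F_1=F\cdot(u+\bar b)/(u-b)$. Choose a smooth function $\chi\ge0$ with compact support in $\Pi$, equal to $1$ near $b$, such that $F'$ has no zeros on the support of $\Delta\chi$. Then $|F_1|^2\le C(|F|^2+\chi)$ and $|\Delta\chi|\le C|F'|^2$. For large $n$, the function $\chi\circ\tau_n\circ\vp_j$ vanishes on $\{|z|\le1/2\}$. By Green's formula, its mean over any circle $|z|=r<1$ is
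\[\frac1{2\pi}\int\Delta(\chi\circ\tau_n\circ\vp_j)\log^+\frac r{|z|}\,dA\le C\eps_n\|T^jf_n\|^2.\]
So \eqref{lattice} gives $\|F_1\|_j\le C\|F\|_j$ with $C$ independent of $j$. Thus $F_1\in\Theta H^2(\Pi)$, which is false.

Hence $\Theta$ has no zeros. For $0<t<1$, H\"older's inequality and \eqref{lattice} give
\[\|\Theta^{1-t}F_0\|_j\le C\|F\|_j^{1-t}\|F_0\|_j^t\le C(|\lambda|e^{-\kappa})^{(1-t)j}\|T\|^{tj}.\]
For small $t$ this shows that $\Theta^{1-t}F_0\in\Theta H^2(\Pi)$. Since $F_0$ is outer, $\Theta$ is constant.
\end{proof}

We call $(z_n)$ \emph{stable} if $\mathcal M=H^2(\Pi)$, and \emph{unstable} otherwise. Stability means that $F_0\in\mathcal M$. For $F=F_0$, the function $|f_n(z)|$ is comparable to $G(z_n)^{1/2}/|1-\bar z_nz|$. So, by \eqref{lattice}, two free sequences at a bounded distance from each other have the same type.

\begin{lemma}\label{types}
There are $C,c>0$ such that the following hold for every free sequence $(z_n)$ and every $j\ge1$.
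\begin{itemize}
\item[(a)] If $(z_n)$ is stable, then $\lim N_j(z_n)/G(z_n)\le C(|\lambda|e^{-\kappa})^{2j}$.
\item[(b)] If $(z_n)$ is unstable, there is an unstable sequence $(w_n)$ such that $\vp_j(w_n)=z_n$ for large $n$ and $\lim G(w_n)/G(z_n)\ge c|\lambda_1|^{2j}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the sub-mean value property on $\{|z-z_n|<\eps_n/2\}$, the limit is at most $C\int_{|u-1|<1/2}\omega_j\,dA\le C\|F_0\|_j^2$. Now apply \eqref{decay}.

(b) Let $\tau_{j,n}$ be the chart at $\vp_j(z_n)$ and let $\eps_{j,n}=1-|\vp_j(z_n)|$. Set
\[\Phi_j=\lim\tau_{j,n}\circ\vp_j\circ\tau_n^{-1},\qquad t_j^2=\lim\frac{\eps_n}{\eps_{j,n}}=\lim\frac{G(z_n)}{G(\vp_j(z_n))}.\]
Then $\Phi_j$ is a self-map of $\Pi$ fixing $1$, and $t_j<\infty$ by \eqref{An}. We first show that, for every unstable sequence,
\begin{equation}\label{forward}
\Phi_j\text{ is an automorphism and }t_j^2\ge c|\lambda_1|^{2j}.
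\end{equation}

Let $F\in H^2(\Pi)$ and let $g_n=(\lambda_1-T)^{-1}f_n$ in $X$, so that $\|g_n\|\le C\|F\|$. For $j\ge0$, the derivatives of $\eps_{j,n}^{1/2}g_n\circ\tau_{j,n}^{-1}$ converge locally uniformly. By Fatou's lemma, the limit is $H_j'$ for some $H_j\in H^2(\Pi)$ with $\|H_j\|\le C\|F\|$. Modulo constants,
\begin{equation}\label{iter}
T^jg_n=\lambda_1^jg_n-\sum_{i=0}^{j-1}\lambda_1^{j-1-i}T^if_n.
\end{equation}
Restricting \eqref{iter} to $E_{j,n}$ and using \eqref{orth}, we get
\[\int_E|H_0'|^2\omega_j\,dA\le|\lambda_1|^{2j}\lim\|g_n\|^2\]
for every compact $E$. Thus $H_0\in\mathcal M$, and so $H_0=0$. Restricting \eqref{iter} to $E_{0,n}$ instead, we get
\[t_j(H_j\circ\Phi_j)'=-\lambda_1^{j-1}F'\qquad(j\ge1).\]
As $F$ is arbitrary, Lemma \ref{auto} shows that $\Phi_j$ is an automorphism. Taking $F=F_0$ and evaluating at $1$, where $|\Phi_j'|=1$ and $|H_j'|\le C$, we obtain the bound in \eqref{forward}.

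Next, we claim that there is an unstable sequence $(w_n')$ with $\vp_j(w_n')$ at a bounded distance from $z_n$. Otherwise, (a) applies to every sequence of points of $E_{j,n}$. So, for every compact $E$ and every $m$,
\[\lim\,\sup_{E_{j,n}}N_m/G\le C(|\lambda|e^{-\kappa})^{2m}.\]
By \eqref{change}, $\omega_{j+m}\le C(|\lambda|e^{-\kappa})^{2m}\omega_j$. Then \eqref{omega} gives $F_0\in\mathcal M$, a contradiction.

By \eqref{forward} for $(w_n')$ and Hurwitz's theorem, there are points $w_n$ at a bounded distance from $w_n'$ with $\vp_j(w_n)=z_n$. The sequence $(w_n)$ is unstable, and \eqref{forward} applied to it completes the proof.
\end{proof}

For a positive integer $K$ let
\[Z_K=\{z:d(\vp_K(z),\vp_{K+k}(z))\ge K\text{ for }1\le k\le K\}.\]
These sets decrease with $K$ and satisfy $\vp^{-1}(Z_K)\subset Z_K$. Any sequence with $z_n\in Z_n$ is free.

\begin{lemma}\label{far}
There are $K$ and $C$ such that $N_n\le C|\lambda|^{2n}G$ on $Z_K$ for all $n$.
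\end{lemma}

\begin{proof}
Fix $r$ with $|\lambda|<r<|\lambda_1|$. With the constants of Lemma \ref{types}, choose $J$ such that $Ce^{-2\kappa J}<1$ and $c|\lambda_1|^{2J}>r^{2J}$. Call a point $z$ \emph{bad} if $N_J(z)\ge|\lambda|^{2J}G(z)$. By Lemma \ref{types}, a free sequence is unstable if and only if its terms are bad for large $n$.

It follows that there is $K$ such that every bad point $z\in Z_K$ has two properties:
\begin{itemize}
\item[(i)] all points of $B(z,1)$ are bad;
\item[(ii)] there is a bad point $w$ with $\vp_J(w)=z$ and $G(w)\ge r^{2J}G(z)$.
\end{itemize}
Indeed, counterexamples $z_n\in Z_n$ would form an unstable sequence. This contradicts Lemma \ref{types}(b) or the invariance of the type under bounded displacements.

It suffices to show that $Z_{K+2}$ contains no bad point, since the lemma then follows from \eqref{change} and \eqref{An}. Suppose that $z_0\in Z_{K+2}$ is bad. Then $B=B(z_0,1)$ lies in $Z_K$ and consists of bad points. By (ii) and \eqref{An}, every $w\in B$ has a backward orbit $w=w_0,w_1,\dots$, with $\vp(w_{n+1})=w_n$ and $G(w_n)\ge cr^{2n}$.

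Let $f\in H^2$. For $\zeta$ near $\lambda$ put $u(\zeta,z)=((\zeta-C_\vp)^{-1}f)(z)$. Then
\begin{equation}\label{func}
u(\zeta,\vp(z))=\zeta u(\zeta,z)-f(z).
\end{equation}
Recall that $|g(z)|\le\|g\|_{H^2}G(z)^{-1/2}$ for $g\in H^2$. Iterating \eqref{func} along the backward orbit, we find
\[u(\zeta,w)=-\sum_{n\ge1}\zeta^{n-1}f(w_n)\qquad(w\in B).\]
So $u(\cdot,w)$ extends holomorphically to $\{|\zeta|<r\}$ for each $w\in B$. We now spread this extension to all of $\D$.

Let $\varpi:\D\to\{0<|\zeta|<r\}$ be a universal covering with $\varpi(0)=\lambda$. Near $t=0$ write $u(\varpi(t),z)=\sum b_m(z)t^m$, and set
\[p(z)=\max\Big\{0,\limsup_{m\to\infty}\frac1m\log|b_m(z)|\Big\}.\]
By Cauchy's estimates, $p$ is bounded and the subharmonic functions $\frac1m\log|b_m|$ are locally uniformly bounded above. So the upper semicontinuous regularization $p^*$ is subharmonic \cite[\S3.4]{Ran}. It vanishes on $B$. Since $\varpi$ has no zeros, \eqref{func} gives $p\circ\vp=p$, and since $\vp$ is open, $p^*\circ\vp=p^*$.

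Thus $p^*\circ h^{-1}$ is subharmonic and $1$-periodic on $V_{\delta_0}$. By Lemma \ref{koenigs}, every compact subset of $\C$ is moved into $V_{\delta_0}$ by a large integer translation. Hence $p^*\circ h^{-1}$ extends to a bounded subharmonic function on $\C$, which must be constant. As every orbit enters $U_{\delta_0}$, we conclude that $p^*\equiv0$.

By Hartogs' lemma, $\sum b_m(z)t^m$ converges locally uniformly on $\D\times\D$. For $z\in B$, its sum is invariant under the deck transformations of $\varpi$, and the resulting function of $\zeta$ has no negative Laurent coefficients. By the identity theorem, both statements hold for all $z\in\D$. So $u$ extends holomorphically to $\{|\zeta|<r\}\times\D$, and \eqref{func} at $\zeta=0$ gives $f=-u(0,\cdot)\circ\vp$. By Lemma \ref{auto}, $\vp$ is an automorphism. But then $s$ is constant along orbits, which contradicts zero step.
\end{proof}

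\begin{lemma}\label{single}
For every $\delta>0$ and $r>|\lambda|$ there is $C$ such that $G(z)\le Cr^{2n}G(\vp_n(z))$ whenever $s(\vp_n(z))\ge\delta$.
\end{lemma}

\begin{proof}
Let $K$ be as in Lemma \ref{far} and fix $r'\in(|\lambda|,r)$. If the lemma fails, there are arbitrarily large $L$ and points $z$ with $s(\vp_L(z))\ge\delta$ and $G(z)\ge r^{2L}G(\vp_L(z))$. By \eqref{An}, Lemma \ref{pliss} applies to the numbers $\log(G(\vp_j(z))/G(\vp_{j+1}(z)))$, with $c_1=2\log r'$ and $c_2=2\log r$.

The function $Q(z)=\sum_{k=1}^K\tanh d(z,\vp_k(z))$ takes values in $[0,K]$ and does not increase along orbits. So, for fixed $n$, there are at most $n^2K$ indices $j$ with $Q(\vp_j(z))-Q(\vp_{j+n}(z))>1/n$. For large $L$, some index $j\le L-n$ given by Lemma \ref{pliss} is not among them. Setting $z_n=\vp_j(z)$, we have $s(\vp_n(z_n))\ge\delta$, $Q(z_n)-Q(\vp_n(z_n))\le1/n$, and
\begin{equation}\label{slow}
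G(z_n)\ge r'^{\,2m}G(\vp_m(z_n))\qquad(m\le n).
\end{equation}
In particular, for $1\le k\le K$, the limit $l_k=\lim d(\vp_m(z_n),\vp_{m+k}(z_n))$ does not depend on $m$. By Lemma \ref{sep}, $l_k\in(0,\infty]$.

We claim that there are points $u_n$, at a bounded distance from $z_n$, such that for each $m$ we have $\vp_m(u_n)\in Z_K$ for large $n$. If all $l_k$ are infinite, take $u_n=z_n$.

Otherwise, let $\gamma_{m,n}$ be an automorphism of $\D$ sending $0$ to $\vp_m(z_n)$. The limit of $\gamma_{m,n}^{-1}\circ\vp_m\circ\gamma_{0,n}$ preserves the distance between two distinct points, so it is an automorphism for every $m$. Hence, whenever $l_k<\infty$, the maps $\gamma_{0,n}^{-1}\circ\vp_k\circ\gamma_{0,n}$ converge to an automorphism $\Gamma_k$. It is not the identity, because $l_k>0$. Choose $u\in\D$ so close to a boundary point fixed by none of the $\Gamma_k$ that $d(u,\Gamma_k(u))>K$ for all these $k$. Let $u_n=\gamma_{0,n}(u)$. For every $m$, the distance $d(\vp_m(u_n),\vp_{m+k}(u_n))$ tends to $d(u,\Gamma_k(u))$ if $l_k<\infty$, and to $\infty$ otherwise. This proves the claim.

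Lemma \ref{far} now gives $G(u_n)\le C|\lambda|^{2m}G(\vp_m(u_n))$ for large $n$. By \eqref{G} and \eqref{slow}, $r'^{\,2m}\le C|\lambda|^{2m}$ with $C$ independent of $m$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fill}]
Fix $\delta>0$ and $r\in(|\lambda|,|\lambda_1|)$. Let $m$ be large and let $s(\vp_m(w))\ge\delta$. The constants below do not depend on $m$ or $w$. With $b_a(z)=(z-a)/(1-\bar az)$, consider
\[f(z)=\frac{G(w)^{1/2}}{1-\bar wz}\prod_{j=1}^mb_w(\vp_j(z))\,b_{\vp_j(w)}(z).\]
Then $\|f\|_{H^2}\le1$. By Lemma \ref{single} and \eqref{G}, $d(w,\vp_j(w))\ge2j\log(1/r)-C$ for $j\le m$. Together with Lemma \ref{sep}, this gives $|f(w)|\ge cG(w)^{-1/2}$.

Let $g=(\lambda_1-C_\vp)^{-1}f$. Then $\|g\|_{H^2}\le C$ and
\begin{equation}\label{gm}
g=\sum_{j=0}^{m-1}\lambda_1^{-j-1}f\circ\vp_j+\lambda_1^{-m}g\circ\vp_m.
\end{equation}
Evaluate this at $w$. The terms with $1\le j<m$ vanish. By Lemma \ref{single}, the last term is at most $C(r/|\lambda_1|)^mG(w)^{-1/2}$ in modulus. So $|g(w)|\ge cG(w)^{-1/2}$ for large $m$.

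Each function $f\circ\vp_j$ in \eqref{gm} contains the factor $b_w\circ\vp_m$. Hence $g$ takes the value $v=\lambda_1^{-m}g(w)$ at all solutions of $\vp_m(z)=w$, with at least the same multiplicity. For large $m$ we have $|v|\ge2\|g\|_{H^2}$. We apply Jensen's formula to $1-g/v$, using $\log|1-x|\le-\re x+|x|^2/2$ for all $x$, and $-\log|1-x|\le\re x+|x|^2$ for $|x|\le1/2$. The linear terms cancel, and we obtain
\[N_m(w)\le2\sum_{g(z)=v}\log\frac1{|z|}\le\frac{3\|g\|_{H^2}^2}{|v|^2}\le C|\lambda_1|^{2m}G(w).\]
The set $\{s\circ\vp_m\ge\delta\}$ contains its preimages under $\vp$. So \eqref{change} gives $M_{(k+1)m}(\delta)\le A_m(C|\lambda_1|^{2m})^k$ for all $k$. Letting $k\to\infty$ and then $m\to\infty$, we get $\rho\le|\lambda_1|$. Since $\lambda_1$ can be chosen arbitrarily close to $\lambda$, the proof is complete.
\end{proof}

\section{A necessary and sufficient condition}\label{condition}

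We now study the region where the step is small. After four auxiliary lemmas we prove the two inclusions for the spirals.

\begin{lemma}\label{angles}
If $\rho<1$, then $0<\theta_1\le\theta_2<\pi$.
\end{lemma}

\begin{proof}
Suppose that $\theta_1=0$; the case $\theta_2=\pi$ is symmetric. The function $q=\log|1+i/\psi|+\log|z+i|$ is positive and harmonic in $\Hh$. On $U_1$ we have $|\psi|\le C\im z$, so $q\to\infty$ as $z\in U_1$ tends to $\mathbb R\cup\{\infty\}$. Apply the minimum principle to $\arg\psi+\eps q$ on $U_1$ and let $\eps\to0$. We obtain points $z_n=x_n+iy_n$ with $s(z_n)=1$ and $\arg\psi(z_n)\to0$.

By \eqref{SP} and Harnack's inequality, $\psi(x_n+y_nu)/y_n$ converges locally uniformly to a real constant $t\ne0$. So, for each $m$, $s(\vp_m(z_n))\to1$ and $d(z_n,\vp_m(z_n))\to d(i,i+mt)=O(\log m)$. By \eqref{G}, $M_m(1/2)\ge cm^{-C}$, and $\rho=1$.
\end{proof}

In Lemmas \ref{cone}--\ref{lower} we assume that $\rho<1$. We call an angle $\alpha$ \emph{admissible} if $-\theta_1<\alpha<\pi-\theta_2$.

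\begin{lemma}\label{cone}
{\rm(a)} Let $I$ be a compact interval of admissible angles. For all small $\delta$, we have $V_\delta+te^{i\alpha}\subset V_\delta$ whenever $t\ge0$ and $\alpha\in I$.

{\rm(b)} Let $\delta\le\delta_0$ and $|\alpha|<\pi$. If $V_\delta+te^{i\alpha}\subset V_\delta$ for all large $t$, then $-\theta_1\le\alpha\le\pi-\theta_2$.
\end{lemma}

\begin{proof}
(a) Let $Y=e^{i\alpha}/h'$. By Lemma \ref{koenigs}, there is $\eta>0$ such that, for every $R$, $Y$ maps $B(z,R)$ into the sector $\{\eta<\arg w<\pi-\eta\}$ once $s(z)$ is small, uniformly for $\alpha\in I$. The hyperbolic density of this sector is at least $(1+c)/\im w$. Taking $R$ large and applying the Schwarz--Pick lemma, we get $|Y'|\le\im Y/\im z$ on some $U_{\delta_1}$.

Along the flow $\dot z=Y(z)$, the logarithm of the hyperbolic length element has derivative $\re Y'-\im Y/\im z\le0$. The flow is $z\mapsto h^{-1}(h(z)+te^{i\alpha})$, so it commutes with $\vp$. For $z\in U_\delta$ and $\delta<\delta_1/3$, the geodesic from $z$ to $\vp(z)$ lies in $U_{\delta_1}$. Hence $s$ does not increase along the flow in $U_\delta$. The hyperbolic speed is at most $2s$, so the flow exists for all $t\ge0$ and stays in $U_\delta$.

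(b) Suppose that $\pi-\theta_2<\alpha<\pi$; the other case is symmetric. Take $z_n=x_n+iy_n$ with $s(z_n)\to0$ and $\arg\psi(z_n)\to\theta_2$. Any locally uniform limit of $\psi(x_n+y_nu)/|\psi(z_n)|$ has argument at most $\theta_2$, with equality at $u=i$. So these functions converge to the constant $e^{i\theta_2}$.

Let $L_n=y_n/|\psi(z_n)|\to\infty$. By Lemma \ref{koenigs} and the hypothesis, $V_\delta$ contains the $cL_n$-neighborhood of the ray from $h(z_n)$ in the direction $e^{i\alpha}$. By the Schwarz--Pick lemma, the curves
\[u_n(t)=\frac{h^{-1}(h(z_n)+tL_ne^{i\alpha})-x_n}{y_n},\qquad t\ge0,\]
have uniformly bounded hyperbolic speed in $\Hh$. So they stay in a compact subset of $\Hh$ for bounded $t$. Since $h'\psi\to1$, we get $u_n'\to e^{i(\alpha+\theta_2)}$ and $u_n(t)\to i+te^{i(\alpha+\theta_2)}$. This ray leaves $\Hh$, a contradiction.
\end{proof}

Let $I$ contain $0$ in its interior, let $\delta$ be as in Lemma \ref{cone}(a), and write $U=U_\delta$, $V=V_\delta$. By Liouville's theorem, $V\ne\C$. Hence
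\[V=\{x+iy:x>\Psi(y)\}\]
for a Lipschitz function $\Psi$. For $w=h(z)$ with $z\in U$, put $W(w)=G(z)$ and $b(w)=|h'(z)|\im z$. The hyperbolic metric of $\Hh$ becomes $|dw|/b(w)$. For $v=F\,dw$, the squared norms of $v$ and $\bar\partial v$ over $U$ are
\begin{equation}\label{normsV}
\int_V|F|^2W\,dA\qquad\text{and}\qquad\int_V|\partial F/\partial\bar w|^2b^2W\,dA.
\end{equation}

The next lemma is an analogue of the quasi-hyperbolic estimate of \cite{Kar2} in our setting. Crossing a gap costs only its logarithm, so $W$ cannot compete with an exponential.

\begin{lemma}\label{weight}
For $w,w'\in V$ we have
\[b(w)\asymp1+\dist(w,\partial V)\qquad\text{and}\qquad W(w)\le C(1+|w-w'|)^CW(w').\]
\end{lemma}

\begin{proof}
We have $b\ge1/(2s)\ge1$, and $b\ge\dist(w,\partial V)/2$ by the Schwarz--Pick lemma. If $B(z,1)\subset U$, then $b\le C\dist(w,\partial V)$ by Lemma \ref{koenigs}. Otherwise $s(z)\ge c$ and $b\le C$.

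Since $\dist(w+x,\partial V)\ge cx$ for $x\ge0$, the segment $[w,w+t]$ has length at most $C\int_0^tdx/(1+x)=C\log(1+t)$ in the metric $|dw|/b$. The same holds for $[w',w'+t]$. If $t$ is a large constant times $1+|w-w'|$, the segment $[w+t,w'+t]$ lies in $V$ and has bounded length. So $d(h^{-1}(w),h^{-1}(w'))\le C\log(2+|w-w'|)$, and \eqref{G} completes the proof.
\end{proof}

\begin{lemma}\label{extend}
Let $|\lambda|>\rho$ and $\delta'>0$. If $p,p_0\ge0$ satisfy $|\lambda|p\le Pp+p_0$ outside $U_{\delta'}$, then $\|p\|\le C(\|1_{U_{\delta'}}p\|+\|p_0\|)$.
\end{lemma}

\begin{proof}
Let $q=1_{\{s\ge\delta'\}}(p_0+P(1_{U_{\delta'}}p))$. Iterating the inequality until the orbit enters $U_{\delta'}$, we get $p\le\sum_{j\ge0}|\lambda|^{-j-1}P^jq$ outside $U_{\delta'}$. By \eqref{change}, $\|P^jq\|^2\le M_j(\delta')\|q\|^2$, and the series converges in norm.
\end{proof}

Let $\mathcal C=\{ite^{i\theta}:t\ge0,\ \theta_1\le\theta\le\theta_2\}$, so that $\mathcal S(\theta_1,\theta_2)=\exp\mathcal C$.

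\begin{lemma}\label{upper}
If $\rho<|\lambda|\le1$ and $\lambda\notin\exp\mathcal C$, then $\lambda\notin\sigma(C_\vp)$.
\end{lemma}

\begin{proof}
The logarithms of $\lambda$ lie on a vertical line which meets $\mathcal C$, and none of them is in $\mathcal C$. So there is a logarithm $\mu$ below $\mathcal C$ such that $\mu+2\pi i$ is above $\mathcal C$. That is,
\[\tfrac\pi2+\theta_2<\arg\mu\le\tfrac{3\pi}2,\qquad\tfrac\pi2\le\arg(\mu+2\pi i)<\tfrac\pi2+\theta_1.\]
Choose admissible angles $\alpha_-<0<\alpha_+$, close to $-\theta_1$ and $\pi-\theta_2$, such that
\begin{equation}\label{dirs}
\re(\mu e^{i\alpha_+})>0,\qquad\re((\mu+2\pi i)e^{i\alpha_-})>0.
\end{equation}
Let $V$ correspond to $I=[\alpha_-,\alpha_+]$. If $f\in X$ is written on $V$ as $F\,dw$, then $F$ grows at most polynomially on every set at a positive distance from $\partial V$. This follows from \eqref{normsV}, Lemma \ref{weight} and the mean value inequality.

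First, suppose that $Tf=\lambda f$. Then $e^{-\mu w}F$ is $1$-periodic, and its Fourier coefficients
\[\int_w^{w+1}e^{-(\mu+2\pi ik)\zeta}F(\zeta)\,d\zeta\]
do not depend on $w\in V$. Let $w\to\infty$ in the direction $e^{i\alpha_+}$ if $k\le0$, and in the direction $e^{i\alpha_-}$ if $k\ge1$. By \eqref{dirs}, all coefficients vanish. So $\lambda-T$ is injective.

Next, let $f\in X$ be arbitrary. Let $\Lambda$ be the path which comes from infinity along $-\frac12+e^{i\alpha_+}\mathbb R_+$ and leaves along $-\frac12+e^{i\alpha_-}\mathbb R_+$. For $w\in V'=V+\frac12$, define
\[F_1(w)=\frac1\lambda\int_\Lambda\frac{e^{-\mu\zeta}}{e^{2\pi i\zeta}-1}\,F(w+\zeta)\,d\zeta.\]
By \eqref{dirs}, the kernel decays exponentially on $\Lambda$ and between $\Lambda$ and $\Lambda+1$. So $F_1$ is holomorphic. The difference $\lambda F_1(w)-F_1(w+1)$ is the integral over $\Lambda$ minus the integral over $\Lambda+1$. By the residue theorem at $\zeta=0$, it equals $F(w)$. By Minkowski's inequality and Lemma \ref{weight}, $\int_{V'}|F_1|^2W\,dA\le C\|f\|^2$.

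Thus $g=F_1\,dw$ solves $(\lambda-T)g=f$ on $h^{-1}(V')$. This set is invariant under $\vp$ and, by Lemma \ref{koenigs}, contains some $U_{\delta'}$. The formula $g=\lambda^{-n}T^ng+\sum_{j<n}\lambda^{-j-1}T^jf$ extends $g$ to a holomorphic solution on the whole disk. By Lemma \ref{extend}, $g\in X$. So $\lambda-T$ is onto.
\end{proof}

\begin{lemma}\label{lower}
If $\nu\in\mathcal C\setminus\{0\}$ and $\lambda=e^\nu$, then $\lambda\in\sigma(C_\vp)$.
\end{lemma}

\begin{proof}
Suppose not. We have $\re\nu<0$. Since the resolvent set is open, Proposition \ref{fill} gives $\rho<|\lambda|$. Fix $V$ as above and set
\[a(y)=\re\big(\nu(\Psi(y)+iy)\big),\qquad m(y)=e^{2a(y)}W(\Psi(y)+1+iy).\]
Then $V=\{w:\re(\nu w)<a(\im w)\}$, and $m(y)\asymp m(y')$ for $|y-y'|\le1$.

For a smooth function $\chi$ on $\mathbb R$, consider the form $v_\chi=e^{\nu h}\chi(\im h)\,dh$ on the whole disk. It satisfies $Tv_\chi=\lambda v_\chi$ and $T\bar\partial v_\chi=\lambda\bar\partial v_\chi$. We integrate \eqref{normsV} along horizontal lines, using Lemma \ref{weight}, and then apply Lemma \ref{extend}. This gives
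\[\|v_\chi\|^2\le C\int|\chi|^2m\,dy,\qquad\|\bar\partial v_\chi\|^2\le C\int|\chi'|^2m\,dy.\]
Taking $\chi=1$, we see that $\int m\,dy=\infty$, because $\lambda$ is not an eigenvalue. Suppose that $\int_{-\infty}^0m\,dy=\infty$; the other case is symmetric.

Fix $y_0$ and let $\chi$ be a translate of a fixed smooth function, equal to $0$ on $(-\infty,y_0]$ and to $1$ on $[y_0+1,\infty)$. By Lemma \ref{hor}, there is $u$ with $\bar\partial u=\bar\partial v_\chi$ and $\|u\|^2\le Cm(y_0)$. The form $(\lambda-T)u$ is holomorphic, so it belongs to $X$. Let $g\in X$ solve $(\lambda-T)g=(\lambda-T)u$, and put $u_1=u-g$. Then $Tu_1=\lambda u_1$, $\bar\partial u_1=\bar\partial v_\chi$ and $\|u_1\|^2\le Cm(y_0)$.

On $V$ we therefore have $v_\chi-u_1=e^{\nu w}H(w)\,dw$ with $H$ holomorphic and $1$-periodic. The mean of $H$ over a horizontal unit segment is a constant $c_0$. Integrating over $\{\Psi(y)<x<\Psi(y)+1\}$ and using the Cauchy--Schwarz inequality, we obtain
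\[\int|\chi-c_0|^2m\,dy\le C\|u_1\|^2\le Cm(y_0).\]
The divergence at $-\infty$ forces $c_0=0$. Hence $\int_{y_0}^\infty m\,dy\asymp m(y_0)$ for every $y_0$. This differential inequality for $\int_{y_0}^\infty m\,dy$ gives $m(y+t)\le Ce^{-ct}m(y)$ for $t\ge0$. By Lemma \ref{weight}, the factor $W$ can be absorbed, and with new constants
\[a(y-t)\ge a(y)+ct-C\qquad(y\in\mathbb R,\ t\ge0).\]
Consequently, if $-\pi<\alpha<0$ and $\re(\nu e^{i\alpha})<c|\sin\alpha|$, then $V+te^{i\alpha}\subset V$ for all large $t$.

Write $\nu=i|\nu|e^{i\theta}$ with $\theta_1\le\theta\le\theta_2$. Since $\re(\nu e^{-i\theta})=0$, the condition holds for some $\alpha<-\theta\le-\theta_1$. This contradicts Lemma \ref{cone}(b). In the symmetric case we obtain in the same way an angle $\alpha>\pi-\theta\ge\pi-\theta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Section \ref{pre} we saw that $\rho\le1$ and $\sigma(C_\vp)\subset\overline\D$. By Proposition \ref{fill}, the spectrum contains $\{0<|\lambda|<\rho\}$. Since it is closed, this settles the case $\rho=1$.

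Let $\rho<1$. Lemma \ref{angles} gives the assertion about the angles. By Lemma \ref{lower}, the spectrum contains the closure of $\exp(\mathcal C\setminus\{0\})$, which includes $0$ and $1$. So it contains both sets in the statement. By Lemma \ref{upper}, it contains nothing else.
\end{proof}

\section{Consequent results}\label{proofs}

It remains to deduce the other statements of Section \ref{int} from Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{holes}]
We may assume that $\rho<1$. Each spiral tends to $0$, so the spectrum is connected. Let $e^\mu\notin\sigma(C_\vp)$ and fix $\nu\in\mathcal C\setminus\{0\}$. Since $\mathcal C$ is a convex cone, $\mu-t\nu\notin\mathcal C+2\pi i\mathbb Z$ for $t\ge0$. The modulus of $e^{\mu-t\nu}$ increases to infinity. So this curve joins $e^\mu$ to the exterior of the unit disk without meeting the spectrum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quasi}]
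Here $|\psi|$ is bounded above and below, so $s(z)\to0$ if and only if $\im z\to\infty$. Each application of $\vp$ increases the imaginary part by at least a fixed amount. Hence $\vp$ has zero step and, for each $\delta$, the set $\{s\ge\delta\}$ does not meet $\vp_n(\Hh)$ when $n$ is large. Thus $\rho=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{univ}]
We have $N_n(\vp_n(z))=G(z)$, and $N_n=0$ outside $\vp_n(\D)$. By \eqref{G} and the conformal invariance of the hyperbolic distance, the inner infimum in the statement differs from $-\log M_n(\delta)$ by a bounded amount.
\end{proof}

\begin{proof}[Proof of Theorem \ref{combs}]
We work in $\Omega$, where $\vp$ is the translation by $1$. By the comparison with the quasi-hyperbolic metric, $s(w)\to0$ if and only if $\dist(w,\partial\Omega)\to\infty$. In particular, $\vp$ has zero step, and $h$ may serve in Lemma \ref{koenigs}. Since the gaps are bounded, $s$ is bounded below on $\Omega\setminus\Sigma$.

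First, we bound $\rho$ from above. Let $w\in\Omega$ and $s(w+n)\ge\delta$, with $n$ large. Then $w+n$ lies within a bounded distance of $\C\setminus\Sigma$. So there is $n_0$, independent of $w$ and $n$, such that $w'=w+n-n_0$ lies in some channel $\{y_{k-1}<y<y_k\}$, with $\ell_k\ge n-n_0$. We may also require that the rectangle $\{|x-\re w'|<a_k,\ y_{k-1}<y<y_k\}$ lies in $\Omega\setminus\Sigma$.

Let $g$ be the Green function of $\Omega$ with a fixed pole in $\Sigma$. It is comparable to $G$ outside $\Sigma$. By the boundary Harnack principle in the rectangle, on the cross-cut $x=\re w'$ the function $g$ is comparable, with absolute constants, to a multiple of $\sin(\pi(y-y_{k-1})/a_k)$. We compare $g$ with $e^{\pi x/a_k}\sin(\pi(y-y_{k-1})/a_k)$ to the left of this cross-cut. The maximum principle and \eqref{An} give
\[G(w)\le Ce^{-\pi(n-n_0)/a_k}G(w')\le CA_{n_0}e^{-\pi(n-n_0)/a_k}G(w+n).\]
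Therefore $\rho\le e^{-\pi/(2a)}<1$.

For the lower bound, let $a>0$. There are channels whose lengths tend to infinity, or are infinite, and whose widths tend to $a$. Choose points $w$ on their midlines, at distances tending to infinity from both ends. The domains $\Omega-w$ converge in the sense of Carath\'eodory to a strip of width $a$. Hence $d_\Omega(w,w+n)\to\pi n/a$ and $s(w+n)\to\pi/a$ for each $n$. By \eqref{G}, $M_n(\delta)\ge e^{-\pi n/a}$ for $\delta<\pi/a$. So $\rho=e^{-\pi/(2a)}$.

Finally, for small $\delta$, the set $V_\delta$ is contained in $\Sigma$ and contains all points of $\Sigma$ which are far enough from $\partial\Sigma$. Thus $V_\delta+te^{i\alpha}\subset V_\delta$ for $-\vartheta_1<\alpha<\pi-\vartheta_2$ and all large $t$. By Lemma \ref{cone}(b), $\theta_1\ge\vartheta_1$ and $\theta_2\le\vartheta_2$. By Lemma \ref{cone}(a), $\Sigma$ contains a ray in every admissible direction, which gives the reverse inequalities. The result now follows from Theorem \ref{main}.
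\end{proof}

\end{document}
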